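# A short proof of existence and uniqueness for stochastic evolution equations in the dual of a nuclear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonseca-Mora proved that semilinear evolution equations driven by a cylindrical martingale-valued measure, in the dual of a quasi-complete bornological nuclear space, have a unique mild solution, which is also a weak solution. We give a short proof by a scalar Picard estimate along the orbits of test functions. It uses no vector-valued stochastic calculus, no stochastic Fubini theorem and no fixed point theorem in locally convex spaces. It also removes three hypotheses and gives uniqueness without moment conditions.

## 1. Introduction

We study the equation

$$
dX_t=\big(A'X_t+B(t,X_t)\big)\,dt+\int_U F(t,u,X_t)\,M(dt,du),\qquad X_0=Z_0, \tag{1}
$$

in the strong dual $\Psi'$ of a nuclear space $\Psi$. Here $A$ generates a semigroup $S$ on $\Psi$.

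**Known results.** Earlier work, such as [7], imposes conditions on the coefficients in Hilbert subspaces of $\Psi'$. Fonseca-Mora [1] imposes growth and Lipschitz conditions on each test function separately. His main result, [1, Theorem 6.23], gives a unique mild solution. This solution is also weak, and on bounded time intervals it has bounded second moments in a Hilbert subspace of $\Psi'$.

The proof in [1] rests on:

- a representation theorem for operator-valued integrands and a $\Psi'$-valued integral (Theorems 5.9 and 5.11), built with the regularization theorems of [2];
- a regularity theorem for stochastic convolutions (Theorem 6.14);
- results of Babalola and van Neerven, which transfer $S$ and $S'$ to auxiliary Banach and Hilbert spaces;
- the Cain–Nashed fixed point theorem, applied in a locally convex space of processes;
- a stochastic Fubini theorem (Theorem 4.25) and an equivalence theorem for weak and mild solutions (Theorem 6.9).

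Later papers treat linear equations [3, 4], time regularity [5] and equations in Hilbert spaces [6]. I know of no other proof of the theorem.

**What is new.** The proof below uses none of the five ingredients. The point is that, along the curve $\psi_s=S(t-s)\psi$, the mild equation for $X_s[\psi_s]$ contains no convolution, and the Lipschitz condition involves only this same real process. The usual scalar estimates therefore apply.

The proof gives the whole theorem, with these improvements:

1. $S$ may be any $C_0$-semigroup. In [1], both $S$ and $S'$ must be $(C_0,1)$-semigroups, which requires exponential bounds. For example, translation on $C^\infty(\mathbb R)$ is now allowed. It is not $(C_0,1)$, as the test function $e^{x^2}$ shows.
2. The assumption in [1] that every continuous seminorm on $\Psi'$ is separable is dropped.
3. Uniqueness is proved among all mild solutions. The fixed point argument in [1] compares only solutions with second moment bounds.

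**Credit.** Testing against $S(t-s)\psi$ is the classical Duhamel device (see [8]). Using the semigroup to reduce an SPDE to an SDE is in the spirit of the moving frame method [9]. Lemma 1 is the classical uniform boundedness argument; [1] uses Fatou's lemma and a closed graph theorem for the same purpose. Lemma 2 is an elementary second moment case of Itô–Nawata regularization (see [10, 2]). Both lemmas are proved here. Standard facts about locally convex spaces can be found in [11].

## 2. Setting and statement

All vector spaces are real, the filtration $(\mathcal F_t)$ satisfies the usual conditions, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$.

**The state space.** Let $\Psi$ be quasi-complete, bornological and nuclear. Its strong dual $\Psi'$ carries the Borel $\sigma$-algebra, and $g[\psi]$ denotes the pairing. A continuous Hilbertian seminorm $\rho$ on $\Psi$ defines a separable Hilbert space $\Psi_\rho$, whose dual $(\Psi'_\rho,\rho')$ embeds continuously in $\Psi'$. The Hilbert–Schmidt definition of nuclearity and the Gram–Schmidt process give:

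**(N)** Every continuous seminorm $p$ is dominated by a continuous Hilbertian seminorm $\rho$ such that $\Psi_\rho$ has an at most countable orthonormal basis $(e_j)\subset\Psi$ with $\sum_j p(e_j)^2<\infty$.

A $\Psi'$-valued random variable is *regular* if it lies a.s. in $\bigcup_n\Psi'_{\rho_n}$ for some increasing sequence of continuous Hilbertian seminorms. A process is regular if each of its variables is. We have:

**(R)** A linear identity between finitely many regular random variables holds a.s. if it holds a.s. after testing with each $\psi$.

Indeed, one sequence $(\rho_n)$ serves for all the variables, and it suffices to test on a countable set that is dense for every $\rho_n$.

**The noise.** Let $M$ be a nuclear cylindrical martingale-valued measure over a locally convex space $\Phi$, with covariance $q_{r,u}(\phi)^2\,\mu(du)\,dr$, as in [1]. A family $h(r,\omega,u)\in\Phi_{q_{r,u}}$ is *predictable* if $q_{r,u}(h,\phi)$ is $\mathcal P\otimes\mathcal B(U)$-measurable for each $\phi\in\Phi$, where $\mathcal P$ is the predictable $\sigma$-algebra.

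For such $h$, the real Itô integral $I_t(h)=\int_0^t\!\int_U h\,M(dr,du)$ exists when $\int_0^t\!\int_U q_{r,u}(h)^2\mu(du)\,dr<\infty$ a.s. We use only that it is adapted, càdlàg and linear in $h$, and that

$$
I_{t\wedge\tau}(h)=I_t(1_{[0,\tau]}h),\qquad
\mathbb E\,I_t(h)^2=\mathbb E\int_0^t\!\!\int_U q_{r,u}(h)^2\,\mu(du)\,dr. \tag{2}
$$

The first identity holds for stopping times $\tau$, and the second whenever its right side is finite. The Appendix recalls the definition of $M$ and the usual construction of this integral.

**The coefficients.** Let $A$ generate a $C_0$-semigroup $S$ on $\Psi$, that is, a semigroup of continuous operators with continuous orbits. Let $B(r,g)\in\Psi'$ and $F(r,u,g)\in\mathcal L(\Phi'_{q_{r,u}},\Psi')$. Assume that $B(r,g)[\psi]$ and $q_{r,u}(F(r,u,g)'\psi,\phi)$ are jointly measurable in $(r,u,g)\in\mathbb R_+\times U\times\Psi'$ for all $\psi,\phi$.

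As in [1], assume there are $a,b:\Psi\times\mathbb R_+\to\mathbb R_+$ such that

$$
\int_0^T\sup_{\psi\in K}\big(a(\psi,r)^2+b(\psi,r)^2\big)\,dr<\infty
$$

for all $T$ and all bounded $K\subset\Psi$, and such that

$$
\begin{aligned}
|B(r,g)[\psi]|&\le a(\psi,r)\,(1+|g[\psi]|),\\
\int_U q_{r,u}\big(F(r,u,g)'\psi\big)^2\mu(du)&\le b(\psi,r)^2(1+|g[\psi]|)^2,\\
|B(r,g)[\psi]-B(r,\tilde g)[\psi]|&\le a(\psi,r)\,|(g-\tilde g)[\psi]|,\\
\int_U q_{r,u}\big(F(r,u,g)'\psi-F(r,u,\tilde g)'\psi\big)^2\mu(du)&\le b(\psi,r)\,|(g-\tilde g)[\psi]|^2 .
\end{aligned}
$$

The proof is unchanged if $b$ is replaced by $b^2$ in the last line.

**Solutions.** A regular predictable $\Psi'$-valued process $X$ is a *mild solution* if, for each $t$, a.s.

$$
X_t=S(t)'X_0+\int_0^tS(t-r)'B(r,X_r)\,dr+\int_0^t\!\!\int_US(t-r)'F(r,u,X_r)\,M(dr,du). \tag{3}
$$

The two integrals are the regular random variables whose values at each $\psi$ are a.s.

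$$
\int_0^tB(r,X_r)[S(t-r)\psi]\,dr\quad\text{and}\quad\int_0^t\!\!\int_UF(r,u,X_r)'S(t-r)\psi\,M(dr,du).
$$

These scalar integrals are required to exist.

A regular predictable process $X$ is a *weak solution* if, for each $t$ and each $\psi\in\operatorname{Dom}A$, a.s.

$$
X_t[\psi]=X_0[\psi]+\int_0^t\big(X_r[A\psi]+B(r,X_r)[\psi]\big)dr+\int_0^t\!\!\int_UF(r,u,X_r)'\psi\,M(dr,du). \tag{4}
$$

Here the integrals of $X_r[\psi]$, $B(r,X_r)[\psi]$ and $F(r,u,X_r)'\psi$ are required to exist for every $\psi\in\Psi$.

> **Theorem.** Let $Z_0$ be regular and $\mathcal F_0$-measurable, with $\mathbb E\,Z_0[\psi]^2<\infty$ for all $\psi$.
>
> **(a)** Equation (1) has a mild solution $X$ with $X_0=Z_0$.
>
> **(b)** For each $T$ there is a continuous Hilbertian seminorm $\rho$ such that $(X_t)_{t\le T}$ is a predictable $\Psi'_\rho$-valued process with $\sup_{t\le T}\mathbb E\,\rho'(X_t)^2<\infty$.
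>
> **(c)** $X$ is a weak solution.
>
> **(d)** Every mild solution with initial value $Z_0$ is a modification of $X$.

## 3. Three lemmas

We treat drift and noise together. For a pair $c=(\beta,h)$ consisting of a real drift and a noise integrand, write

$$
|c|_r^2=\beta^2+\int_Uq_{r,u}(h)^2\mu(du),\qquad
\int_0^tc_r\,dN_r=\int_0^t\beta_r\,dr+I_t(h).
$$

When these integrals exist, (2) and Cauchy–Schwarz give, for stopping times $\tau\le T$,

$$
\mathbb E\Big|\int_0^\tau c_r\,dN_r\Big|^2\le(1+T)\,\mathbb E\int_0^\tau|c_r|_r^2\,dr. \tag{5}
$$

Put $C(r,g)\psi=\big(B(r,g)[\psi],\,F(r,\cdot,g)'\psi\big)$. For bounded $K$, the function $k_K(r)=1+2\sup_{\psi\in K}(a(\psi,r)^2+b(\psi,r)^2)$ is locally integrable. For $\psi\in K$,

$$
\begin{aligned}
|C(r,g)\psi|_r^2&\le k_K(r)\,(1+g[\psi]^2),\\
|C(r,g)\psi-C(r,\tilde g)\psi|_r^2&\le k_K(r)\,|(g-\tilde g)[\psi]|^2.
\end{aligned} \tag{6}
$$

**Lemma 1.** *Every finite, sequentially lower semicontinuous seminorm $p$ on $\Psi$ is continuous.*

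*Proof.* Let $K$ be closed, bounded and absolutely convex. By quasi-completeness, its span is a Banach space with unit ball $K$, continuously embedded in $\Psi$. The sets $\{p\le n\}$ are closed in this Banach space and cover it. By Baire's theorem, $p$ is bounded on $K$. Thus $p$ is bounded on all bounded sets. Since $\Psi$ is bornological, $p$ is continuous. ∎

Lower semicontinuity is preserved by suprema, so Lemma 1 has three consequences.

- If $p$ is a continuous seminorm, so is $\sup_{s\le T}p(S(s)\,\cdot)$. Hence $K_T=\{S(s)\psi:s\le T,\ \psi\in K\}$ is bounded whenever $K$ is.
- The map $\psi\mapsto F(r,u,g)'\psi$ is continuous, since the norm of its value is $\sup_{q_{r,u}'(v)\le1}|(F(r,u,g)v)[\psi]|$.
- Let $\mathcal X$ be the class of regular predictable processes with $\sup_{t\le T}\|X_t[\psi]\|_2<\infty$ for all $T$ and $\psi$. By Fatou's lemma and Lemma 1, this supremum is a continuous seminorm in $\psi$. In particular it is bounded on bounded sets.

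The constant process $Z_0$ belongs to $\mathcal X$.

**Lemma 2.** *Let $x_t(\psi)\in L^2(\Omega,\mathcal F_t)$ be linear and sequentially continuous in $\psi$ for each $t\ge0$, and continuous in $t$ for each $\psi$. Then there is $X\in\mathcal X$ with property (b) such that $X_t[\psi]=x_t(\psi)$ a.s. for each $t$ and $\psi$.*

*Proof.* Fix $n\in\mathbb N$. The seminorm $p(\psi)=\sup_{t\le n}\|x_t(\psi)\|_2$ is continuous by Lemma 1. Choose $\rho=\rho_n$ and $(e_j)$ as in (N).

Each $x(e_j)$ has a predictable version $\xi^j$ on $[0,n]$. To get one, take left-endpoint step approximations with uniform $L^2$ errors at most $2^{-m}$, and pass to the limit where it exists, using $0$ elsewhere. Define

$$
X_t=\sum_j\xi^j_t\,\rho(e_j,\cdot)\in\Psi'_\rho
$$

on the predictable set where $\sum_j(\xi^j_t)^2<\infty$, and put $X_t=0$ elsewhere. For each $t\le n$,

$$
\mathbb E\sum_j(\xi_t^j)^2\le\sum_jp(e_j)^2<\infty .
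$$

So the series converges a.s., and $\mathbb E\,\rho'(X_t)^2\le\sum_jp(e_j)^2$. The linear maps $\psi\mapsto X_t[\psi]$ and $\psi\mapsto x_t(\psi)$ into $L^2$ are $\rho$-continuous and agree on each $e_j$. Hence they are equal.

Use this process on $[n-1,n)$, for every $n$. Property (b) then holds with $\rho^2=\rho_1^2+\dots+\rho_n^2$ for any $n>T$. It implies $X\in\mathcal X$. ∎

A *test curve* is a left-continuous map $f:\mathbb R_+\to\Psi$ with bounded range and bounded support. For $X\in\mathcal X$, set

$$
J_X(f)=Z_0[f(0)]+\int_0^\infty C(r,X_r)f(r)\,dN_r .
$$

**Lemma 3.** *$J_X$ is a well-defined linear map from test curves to $L^2$. Suppose that test curves $f_n,f$ vanish outside $[0,T]$ and take values in one bounded set. If $f_n(r)\to f(r)$ for $r=0$ and for almost every $r$, then $J_X(f_n)\to J_X(f)$ in $L^2$.*

*Proof.* The integrand is predictable, being the pointwise limit of $C(r,X_r)f(\lfloor nr\rfloor/n)$. For each $r$, define the seminorm

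$$
m_r(\psi)=\big(\mathbb E\,|C(r,X_r)\psi|_r^2\big)^{1/2}.
$$

It is finite by the growth conditions, and hence continuous by Fatou's lemma and Lemma 1. For bounded $K$, (6) gives a constant $\kappa$ with $m_r(\psi)^2\le\kappa\,k_K(r)$ for all $\psi\in K$ and $r\le T$. Thus $J_X(f)$ exists, and by (5),

$$
\|J_X(f)\|_2\le\|Z_0[f(0)]\|_2+\Big((1+T)\int_0^Tm_r(f(r))^2\,dr\Big)^{1/2}<\infty .
$$

Apply this to $f_n-f$. The first term tends to $0$ because $Z_0\in\mathcal X$. The second tends to $0$ by dominated convergence. ∎

## 4. Proof of the theorem

### Existence: (a) and (b)

Consider the test curves

$$
f_{t,\psi}(r)=S(t-r)\psi\quad(r\le t),\qquad f_{t,\psi}(r)=0\quad(r>t).
$$

For $t\le T$ and $\psi\in K$, they take values in $K_T\cup\{0\}$. If $\psi_n\to\psi$, then $f_{t,\psi_n}\to f_{t,\psi}$ everywhere. If $t_n\to t$, then $f_{t_n,\psi}(r)\to f_{t,\psi}(r)$ for $r=0$ and for all $r\ne t$. Convergent sequences are bounded, so Lemmas 3 and 2 apply. For each $X\in\mathcal X$ they give a process $\Gamma X\in\mathcal X$ with

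$$
(\Gamma X)_t[\psi]=J_X(f_{t,\psi}),
$$

and this expression is $L^2$-continuous in $t$.

Fix $T$ and a bounded set $K$, and put $k=(1+T)k_{K_T}$. For $t\le T$ and $\psi\in K$, let $\psi_s=S(t-s)\psi$. Since $S(s-r)\psi_s=\psi_r$,

$$
(\Gamma X)_s[\psi_s]=Z_0[\psi_0]+\int_0^sC(r,X_r)\psi_r\,dN_r\qquad(s\le t).
$$

By (5) and (6), for $X,Y\in\mathcal X$,

$$
\mathbb E\,\big|(\Gamma X-\Gamma Y)_s[\psi_s]\big|^2\le\int_0^sk(r)\,\mathbb E\,\big|(X-Y)_r[\psi_r]\big|^2\,dr. \tag{7}
$$

Let $X^0\equiv Z_0$ and $X^{n+1}=\Gamma X^n$. The constant

$$
\kappa=\sup_{s\le T,\ \varphi\in K_T}\mathbb E\,\big|(X^1-X^0)_s[\varphi]\big|^2
$$

is finite. Iterating (7) and taking $s=t$ gives

$$
\sup_{t\le T,\ \psi\in K}\mathbb E\,\big|(X^{n+1}-X^n)_t[\psi]\big|^2\le\frac{\kappa}{n!}\Big(\int_0^Tk(r)\,dr\Big)^n .
$$

The square roots of these bounds are summable. So $X^n_t[\psi]$ converges in $L^2$, uniformly on $[0,T]\times K$, for every $T$ and every bounded $K$. By this uniformity, the limit inherits the hypotheses of Lemma 2. It is therefore represented by a process $X\in\mathcal X$ with property (b).

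Apply (7) with $Y=X^n$ and $s=t$. Uniform convergence on $[0,T]\times K_T$ shows that $X_t^{n+1}[\psi]\to(\Gamma X)_t[\psi]$. Hence

$$
X_t[\psi]=J_X(f_{t,\psi})\quad\text{a.s., for each }t\text{ and }\psi. \tag{8}
$$

This is (3) tested against $\psi$, with initial value $Z_0$.

The two integrals in (3) exist as regular predictable processes: apply the construction of $\Gamma X$ to this same $X$, with $(Z_0,B,F)$ replaced by $(0,B,0)$ and by $(0,0,F)$. The variable $S(t)'Z_0$ is regular too, because $\rho\circ S(t)$ is a continuous Hilbertian seminorm whenever $\rho$ is. By (R), identity (8) gives $X_0=Z_0$ and (3).

### The weak equation: (c)

Fix $t>0$ and $\psi\in\operatorname{Dom}A$. Put $s_i=it/n$ and

$$
f_n=\frac tn\sum_{i=1}^nf_{s_i,A\psi}.
$$

These test curves vanish outside $[0,t]$. Their values lie in $t$ times the convex hull of $\{0\}\cup\{S(s)A\psi:s\le t\}$, which is a bounded set. For each $r\le t$, convergence of Riemann sums in $\Psi$ gives

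$$
f_n(r)=\frac tn\sum_{i:\,s_i\ge r}S(s_i-r)A\psi\ \longrightarrow\ \int_r^tS(s-r)A\psi\,ds=S(t-r)\psi-\psi .
$$

By Lemma 3, for any $Y\in\mathcal X$,

$$
\frac tn\sum_{i=1}^n(\Gamma Y)_{s_i}[A\psi]=J_Y(f_n)\ \longrightarrow\ J_Y(f_{t,\psi})-J_Y(1_{[0,t]}\psi)\quad\text{in }L^2 .
$$

The left side is a Riemann sum of an $L^2$-continuous real process. Therefore, a.s.,

$$
\int_0^t(\Gamma Y)_s[A\psi]\,ds=(\Gamma Y)_t[\psi]-Z_0[\psi]-\int_0^tC(r,Y_r)\psi\,dN_r. \tag{9}
$$

Take $Y=X$. By (8) we may replace $\Gamma X$ by $X$, and (9) becomes (4). The required integrals exist for every $\psi\in\Psi$, by Lemma 3 and because $X\in\mathcal X$.

### Uniqueness: (d)

Let $X$ and $Y$ be mild solutions with the same initial value. No moments are assumed. Fix $t$ and $\psi$. Put $\psi_s=S(t-s)\psi$, $K=\{\psi_s:s\le t\}$ and $k=(1+t)k_K$. By the definition of a mild solution, the càdlàg adapted process

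$$
V_s=\int_0^s\big(C(r,X_r)-C(r,Y_r)\big)\psi_r\,dN_r\qquad(s\le t)
$$

exists. Testing (3) at time $s$ against $\psi_s$ gives $V_s=(X_s-Y_s)[\psi_s]$ a.s., for each $s\le t$.

Let $\tau_n=t\wedge\inf\{s\le t:|V_s|>n\}$ and $v(s)=\mathbb E\,V_{s\wedge\tau_n}^2$. By (5) and (6),

$$
v(s)\le\int_0^sk(r)\,\mathbb E\big[1_{\{r<\tau_n\}}V_r^2\big]\,dr .
$$

The right side is at most $n^2\int_0^tk(r)\,dr$, so $v$ is bounded. It is also at most $\int_0^sk(r)v(r)\,dr$. Gronwall's lemma gives $v=0$.

Càdlàg paths are bounded on $[0,t]$, so a.s. $\tau_n=t$ for large $n$. Hence $V_t=0$, that is, $X_t[\psi]=Y_t[\psi]$ a.s. By (R), $X_t=Y_t$ a.s. The theorem is proved. ∎

## 5. Two complements

Neither result is needed for the theorem.

**Proposition 4.** *Every weak solution $Y\in\mathcal X$ with $Y_0=Z_0$ is a modification of $X$.*

*Proof.* Fix $t$ and put $\Delta_s(\varphi)=(Y-\Gamma Y)_s[\varphi]$. There is a continuous seminorm $p$ with $\|\Delta_s(\varphi)\|_2\le p(\varphi)$ for $s\le t$. By (4) and (9),

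$$
\Delta_s(\varphi)=\int_0^s\Delta_r(A\varphi)\,dr\qquad(\varphi\in\operatorname{Dom}A).
$$

So $s\mapsto\Delta_s(\varphi)$ is $L^2$-continuous for $\varphi\in\operatorname{Dom}A$, and by density for all $\varphi$. For $\varphi\in\operatorname{Dom}A$ it therefore has derivative $\Delta_s(A\varphi)$.

Let $\psi\in\operatorname{Dom}A$ and $\psi_s=S(t-s)\psi$. The bound by $p$ justifies the product rule, which gives

$$
\tfrac d{ds}\Delta_s(\psi_s)=\Delta_s(A\psi_s)-\Delta_s(A\psi_s)=0 .
$$

Thus $\Delta_t(\psi)=\Delta_0(\psi_0)=0$, and by density this holds for all $\psi$. So $Y$ satisfies (8). It is then a mild solution, and (d) applies. ∎

The second complement shows how restrictive the Lipschitz condition of [1] is. The argument is the classical one that describes the dilatations of an affine space.

**Proposition 5.** *Suppose $\dim\Psi\ge2$. For each $r$ there is a pair $(\beta_r,h_r)$ such that, for all $g$ and $\psi$,*

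$$
B(r,g)=B(r,0)+\beta_r\,g,\qquad F(r,u,g)'\psi=F(r,u,0)'\psi+g[\psi]\,h_r(u)\quad\text{for $\mu$-a.e. }u.
$$

*Proof.* Identify pairs whose difference has $|\cdot|_r$-norm zero, and put $G(g)=C(r,g)-C(r,0)$. The Lipschitz conditions give $G(g)\psi=G(\tilde g)\psi$ whenever $g[\psi]=\tilde g[\psi]$.

Taking $\tilde g=0$ shows that the linear map $G(g)$ vanishes on $\ker g$. So for $g\ne0$ there is a pair $c_g$ with $G(g)\psi=g[\psi]c_g$.

If $g$ and $\tilde g$ are linearly independent, choose $\psi$ with $g[\psi]=\tilde g[\psi]=1$. Then $c_g=c_{\tilde g}$. If they are nonzero and proportional, compare each with a third functional independent of them. Hence $c_g$ does not depend on $g$. ∎

## Appendix. The noise and its real Itô integral

This standard material is needed to state the equation; compare [12] and [1, §§3–4].

Let $U$ be a topological space with a $\sigma$-finite Borel measure $\mu$. Let $\mathcal R$ be a ring of sets of finite measure that generates $\mathcal B(U)$. Let $q_{r,u}$ be continuous Hilbertian seminorms on $\Phi$ such that each $q_{r,u}(\phi,\tilde\phi)$ is measurable and bounded on $[0,T]\times U$. For each $T$, some countable $D\subset\Phi$ is assumed to be dense in every $\Phi_{q_{r,u}}$ with $r\le T$.

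For $R\in\mathcal R$ and $\phi\in\Phi$, the process $M(t,R)(\phi)$ is a càdlàg square-integrable martingale starting at $0$. It is linear in $\phi$ and finitely additive in $R$. Variables belonging to disjoint sets are uncorrelated. The increments after time $s$ are independent of $\mathcal F_s$, and

$$
\mathbb E\,\big|M(t,R)(\phi)-M(s,R)(\phi)\big|^2=\int_s^t\!\!\int_Rq_{r,u}(\phi)^2\,\mu(du)\,dr .
$$

As the construction in [1] also requires, independence is understood jointly in $(R,\phi)$, and $\mathcal R$ generates $\mathcal B(U)$ as a $\sigma$-ring.

For predictable $h$, the function $q_{r,u}(h)^2=\sup_{\phi\in D}\big(2q_{r,u}(h,\phi)-q_{r,u}(\phi)^2\big)$ is measurable. The predictable $h$ with $\mathbb E\int_0^T\!\int_Uq_{r,u}(h)^2\mu(du)\,dr<\infty$ form a Hilbert space $\Lambda$, by the usual Riesz–Fischer argument. For an elementary integrand $h=1_{(s,s']}1_G1_R\,\phi$ with $G\in\mathcal F_s$, put

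$$
I_t(h)=1_G\big(M(s'\wedge t,R)(\phi)-M(s\wedge t,R)(\phi)\big).
$$

Write a linear combination of such integrands over a common time grid, with common partitions of the events and of the sets in $\mathcal R$. The cross terms in $\mathbb E\,I_t(h)^2$ vanish, and the diagonal terms give the isometry in (2).

If $h\in\Lambda$ is orthogonal to all elementary integrands, the monotone class theorem gives $q_{r,u}(h,\phi)=0$ a.e. for every $\phi\in D$. Hence $h=0$, and the elementary integrands span a dense subspace. By Doob's inequality, $I$ extends to $\Lambda$ with values in the càdlàg square-integrable martingales.

The stopping identity in (2) is immediate for elementary $h$ and for $\tau$ with finitely many values. It follows in general by approximating $\tau$ from above and $h$ in $\Lambda$. Finally, localization at the times $\inf\{t:\int_0^t\!\int_Uq_{r,u}(h)^2\mu(du)\,dr\ge n\}$ extends $I$ to integrands that are only a.s. square integrable.

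## References

1. C. A. Fonseca-Mora, *Stochastic integration and stochastic PDEs driven by jumps on the dual of a nuclear space*, Stoch. PDE: Anal. Comp. 6 (2018), 618–689; arXiv:1706.01363. Numbering follows the arXiv version.
2. C. A. Fonseca-Mora, *Existence of continuous and càdlàg versions for cylindrical processes in the dual of a nuclear space*, J. Theoret. Probab. 31 (2018), 867–894.
3. C. A. Fonseca-Mora, *Stochastic integration with respect to cylindrical semimartingales*, arXiv:2010.05292.
4. C. A. Fonseca-Mora, *Stochastic evolution equations with Lévy noise in the dual of a nuclear space*, arXiv:2105.12812.
5. C. A. Fonseca-Mora, *Time regularity of stochastic convolutions and stochastic evolution equations in duals of nuclear spaces*, arXiv:2203.03788.
6. S. Cambronero, D. Campos, C. A. Fonseca-Mora and D. Mena, *Cylindrical martingale-valued measures, stochastic integration and SPDEs*, Stoch. PDE: Anal. Comp. 13 (2025), 887–955.
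7. G. Kallianpur and J. Xiong, *Stochastic Differential Equations in Infinite Dimensional Spaces*, IMS, 1995.
8. G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
9. D. Filipović, S. Tappe and J. Teichmann, *Jump-diffusions in Hilbert spaces: existence, stability and numerics*, arXiv:0810.5023.
10. K. Itô, *Foundations of Stochastic Differential Equations in Infinite Dimensional Spaces*, SIAM, 1984.
11. H. H. Schaefer, *Topological Vector Spaces*, 2nd ed., Springer, 1999.
12. J. B. Walsh, *An introduction to stochastic partial differential equations*, Lecture Notes in Math. 1180, Springer, 1986, 265–439.
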